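\documentclass[aps,prd,preprintnumbers]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\pup}{p^\uparrow}
\newcommand{\kt}{k_\perp}
\newcommand{\bk}{\bm{k}_\perp}
\newcommand{\bP}{\bm{P}_T}
\newcommand{\siv}{\Delta^N\! f}
\newcommand{\yb}{\bar y}

\begin{document}

\title{Optimal bounds and sum rules for the Sivers contribution to $A_N$ in
$\pup p\to h\,X$ processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sivers contribution to the single spin asymmetry $A_N$ is studied
analytically in the generalised parton model, to all orders in the intrinsic
momentum $\kt$. For a Gaussian unpolarised distribution and an arbitrary
Sivers function we prove that
$|A_N|\le c\,\sqrt{\langle\kt^2\rangle/\pi}\;n/P_T$, where $n$ is the local
exponent of the unpolarised $P_T$ spectrum and $c$ is an explicit factor close
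to one. The constant is optimal. The bound does not depend on the collinear
distributions, the fragmentation functions or the details of the hard
scattering, and it is stable under transverse momentum broadening. It follows
from an exact sum rule, which has a counterpart in twist-3 QCD along a
different family of kinematical curves. Comparing the two, we show that the
term by which the colour gauge invariant version of the model departs from QCD,
expected to be small, dominates its main forward channels unless the spectrum
is very steep. A positive parton model with the correct twist-3 limit is given.
\end{abstract}

\maketitle

\section{Introduction}

The Sivers function~\cite{Sivers} is the Transverse Momentum Dependent
distribution (TMD) that correlates the motion of an unpolarised parton with the
spin of its parent nucleon. For a proton moving along $+Z$, with spin
$\uparrow$ ($\downarrow$) along $+Y$ ($-Y$), partons $a$ with light-cone
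fraction $x$ and transverse momentum $\bk=\kt(\cos\phi,\sin\phi)$ have the
density
\be
\hat f_a^{\uparrow,\downarrow}(x,\bk)=f_a(x,\kt)\pm\frac12\,\siv_a(x,\kt)\cos\phi\,,
\qquad |\siv_a|\le 2f_a\,. \label{siv}
\ee
Their mean sideways momentum, the Sivers shift $\kappa_a(x)$, is given by
\be
\kappa_a(x)\,f_a(x)=\int d^2\bk\,\frac{\kt}{4}\,\siv_a(x,\kt)
=-m_p\,f_{1T}^{\perp(1)a}(x)\,, \label{kappa}
\ee
where $f_a(x)$ is the collinear distribution and the last form uses the
conventions of Ref.~\cite{Trento}.

This correlation was proposed to explain the single spin asymmetry (SSA) in
$\pup p\to h\,X$,
\be
A_N=\frac{d\sigma^\uparrow-d\sigma^\downarrow}{2\sigma}\,,\qquad
\sigma\equiv\frac{d\sigma^\uparrow+d\sigma^\downarrow}{2}\,. \label{an}
\ee
Here $d\sigma^{\uparrow,\downarrow}$ are the invariant cross sections for a
hadron with transverse momentum $\bP$ along $+X$. At RHIC the asymmetry is
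sizeable at large $x_F$ and shows no clear decrease with
$P_T$~\cite{STAR08,STAR12,STAR21}. Three related schemes are used to describe it.

The Generalised Parton Model (GPM)~\cite{ABM95,DM04} assumes factorisation in
terms of universal TMDs. Within it, Anselmino {\it et al.}~\cite{Scan} computed
$A_N$ for 81 sets of Sivers functions, all fitted to semi-inclusive deep
inelastic scattering (SIDIS) data and differing mainly at $x>0.3$. From the
envelope of the curves, the scan band, they concluded that the Sivers effect
could account for the sign and size of most of the data, and for the
persistence of $A_N$ at large $P_T$. They also suggested that TMD evolution, by
broadening the distributions, would enhance $A_N$. The scan has since been
replaced by Bayesian reweighting of much larger samples~\cite{Rew21,Rew24}.
These analyses still use one functional form for the Sivers function, leading
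order (LO) hard parts and no TMD evolution. They leave open what the mechanism
can give outside those choices.

In collinear twist-3 factorisation~\cite{QS,KQVY06} the Sivers shift enters
through the soft gluon pole (SGP) term. With SIDIS input this term has the sign
opposite to the data~\cite{Mismatch}, and global fits attribute most of the
pion asymmetry to twist-3 fragmentation~\cite{KKMP,JAM}. Koike and
Tanaka~\cite{KT} showed that the partonic SGP cross section is a derivative of
a Born cross section.

The colour gauge invariant GPM (CGI-GPM) of Gamberg and Kang~\cite{GK} inserts
the twist-3 colour factors in the GPM. Its expansion in $\kt$ gives a term of
the twist-3 form and an extra term which is absent in QCD. Ref.~\cite{GK}
expected the extra term to be the less important one, and left its
interpretation open.

That $A_N$ is roughly a momentum shift times the slope of the spectrum is an
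old idea~\cite{Sivers,Artru}. A convolution of the Sivers function with a
parton--proton cross section was used in Ref.~\cite{BDH}, for a small-$x$
target and a sharply peaked $\kt$ distribution. The rigorous bounds known to
us~\cite{Soffer} come instead from the positivity of spin density matrices, and
do not decrease with $P_T$.

In this paper we turn the slope estimate into exact statements. We prove that
each nodeless Sivers function contributes to $A_N$ with its own sign. We
replace the sampled bands by an optimal bound, which holds for all Sivers
functions and survives broadening. We then determine how the GPM and the
CGI-GPM differ from twist-3 QCD. To our knowledge the bounds, the hadronic sum
rules and the result on the extra term are new. No fit is performed, and $A_N$
always denotes the Sivers contribution alone.

\section{The Sivers contribution to $A_N$ to all orders in the intrinsic momentum}

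Let $P_A$ and $P_B$ be the momenta of the polarised and unpolarised protons. We
neglect masses and define $s=2P_A\cdot P_B$, $t=-2P_A\cdot p_h$,
$u=-2P_B\cdot p_h$ and
\be
\xi=-\frac us\,,\qquad P_T^2=\frac{tu}{s}\,,\qquad x_F=\xi-\frac{P_T^2}{\xi s}\,.
\ee
In the forward region $\xi\simeq x_F$.

In the GPM the polarised proton is an incoherent beam of on-shell partons,
distributed as in Eq.~(\ref{siv}). The invariant cross section $w_a$ for the
unpolarised process $a\,p\to h\,X$ can depend only on
\be
2p_a\cdot P_B=xs\,,\qquad 2p_h\cdot P_B=\xi s\,,\qquad
2p_a\cdot p_h=\frac{|\bP-\zeta\bk|^2}{\zeta}\,,\qquad
\zeta\equiv\frac{\xi}{x}\le1\,.
\ee
This is the Galilean invariance of light-front kinematics~\cite{KS}. With no
expansion in $\kt$, it gives
\be
d\sigma^{\uparrow,\downarrow}(\xi,\bP)=\sum_a\int_\xi^1\!dx\int\! d^2\bk\,
\hat f_a^{\uparrow,\downarrow}(x,\bk)\;w_a(x,\xi;q)\,,\qquad
q=|\bP-\zeta\bk|\,. \label{gpm}
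\ee
The sum includes sea quarks and gluons. We take the TMDs to have finite first
moments. We take $w_a$ to be bounded, as it is once the forward singularity is
regulated, and to vanish as $q\to\infty$. Only two further properties will be
used.
\begin{itemize}
\item[(P)] The kernel is non-negative, $w_a\ge0$.
\item[(M)] The kernel does not increase with $q$, at fixed $x$ and $\xi$.
\end{itemize}
The kernel may contain higher order corrections, resummation or nuclear effects.

Property (P) holds for any cross section, and (M) is easily checked at LO. Take
a collinear parton $b$ and collinear fragmentation, and write
$d\hat\sigma/d\hat t=\pi\alpha_s^2H^U/\hat s^2$. With $y=\zeta/z$, $\yb=1-y$
and $q_c=q/z$, one has $\hat u=-y\hat s$ and $\hat t=-q_c^2/y$. Integrating
$\delta(\hat s+\hat t+\hat u)$ over $x_b$ gives
\be
w_a=\alpha_s^2\sum_{b,c}\int_\zeta^1\frac{dz}{z^2}\,D_{h/c}(z)\;
y^2\yb\,H^U_{ab\to c}(y)\,\frac{x_bf_b(x_b)}{q_c^4}\,,\qquad
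x_b=\frac{q_c^2}{x\,s\,y\yb}\,. \label{lo}
\ee
The hard part is independent of $\bk$, and the last factor is proportional to
$f_b(x_b)/x_b$. At fixed scale, (M) therefore holds whenever $f_b(x_b)/x_b$ is
non-increasing. The regulator $q_c^2\to q_c^2+m^2$ preserves this.

Two conventions need comment.
\begin{itemize}
\item The intrinsic momenta $k_{\perp b}$ of the target parton and $p_\perp$ of
the fragmentation are included in $w_a$, provided their axes are built from
$p_a$, $P_B$ and $p_h$. Ref.~\cite{Scan} refers them to the $pp$ centre of mass
frame. The two choices agree for $k_{\perp b}=p_\perp=0$, and linear terms
vanish on azimuthal averaging. They thus differ at second order in
$k_{\perp b}/P_T$ and $p_\perp/P_T$. Our exact statements refer to
Eq.~(\ref{gpm}).
\item The QCD scale $Q$ may be fixed or depend on the partonic invariants. In
the second case a collinear evolution factor common to $f_a$ and $\siv_a$ is
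absorbed in $w_a$. If one sets $Q=P_T$, the results at a given $P_T$ remain
true with derivatives taken at frozen $Q$. The results integrated over $P_T$
require one of the first two choices.
\end{itemize}

\subsection{From scan bands to exact bounds}

Let us begin with the sign. {\it If (M) holds, $A_N$ is a non-decreasing linear
functional of each Sivers function.} Indeed, $\sigma$ does not depend on
$\siv_a$. In the numerator $\siv_a(x,\kt)$ is multiplied by
\be
\int_0^{2\pi}\!d\phi\,\cos\phi\;w_a(|\bP-\zeta\bk|)
=\int_{-\pi/2}^{\pi/2}\!d\phi\,\cos\phi\,
\big[w_a(|\bP-\zeta\bk|)-w_a(|\bP+\zeta\bk|)\big]\ge0\,, \label{sign}
\ee
since $|\bP-\zeta\bk|\le|\bP+\zeta\bk|$ for $\cos\phi\ge0$.

A Sivers function without nodes at $x\ge\xi$ therefore contributes with its own
sign, for every hadron, energy and $P_T$. Moreover, if the Sivers functions are
only known to lie in bands, the exact envelope of $A_N$ is given by two
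evaluations, one with all the upper edges and one with all the lower edges.

Next we introduce the potential
\be
\Phi_a(x,\kt)=\frac12\int_{\kt}^\infty dk\;\siv_a(x,k)\,,\qquad
\frac12\,\siv_a\cos\phi=-\frac{\partial\Phi_a}{\partial k_X}\,,\qquad
\int d^2\bk\,\Phi_a=\kappa_af_a(x)\,. \label{pot}
\ee
{\it The spin dependent cross section is a total derivative at fixed $\xi$:}
\be
A_N\,\sigma=-\frac{\partial G}{\partial P_T}\bigg|_\xi\,,\qquad
G=\sum_a\int_\xi^1\! dx\;\zeta\int\! d^2\bk\,\Phi_a(x,\kt)\,w_a(|\bP-\zeta\bk|)\,.
\label{der}
\ee
To see this, use $\bm q=\bP-\zeta\bk$ as the integration variable. Then $\bP$
appears only in $\Phi_a(x,|\bP-\bm q|/\zeta)$, on which
$\partial/\partial k_X=\zeta\,\partial/\partial P_X$. By dominated convergence
$G$ vanishes at infinity, and we obtain the sum rule
\be
\delta(\xi,P_T)\equiv\frac{1}{\sigma(\xi,P_T)}\int_{P_T}^\infty dP\;
A_N(\xi,P)\,\sigma(\xi,P)=\frac{G}{\sigma}\,. \label{sum}
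\ee
The left-hand side is a measurable momentum, the displacement of the spectrum
induced by the spin. By (P), the right-hand side is an average of
$\zeta\Phi_a/f_a$ with a positive weight. Hence $\delta$ lies between the
extreme values of this ratio, whatever the shape of the TMDs.

\subsubsection{Results for arbitrary Sivers functions}

As in Refs.~\cite{Scan,Rew21,Rew24}, let the unpolarised TMD be
\be
f_a(x,\kt)=f_a(x)\,\frac{e^{-\kt^2/k_0^2}}{\pi k_0^2}\,,\qquad
k_0^2\equiv\langle\kt^2\rangle\,. \label{gauss}
\ee
No form is assumed for the Sivers functions. Define
\be
n=-\frac{\partial\ln\sigma}{\partial\ln P_T}\bigg|_\xi\,,\qquad
c=\Big(1-\frac{3k_0^2}{4P_T^2}\Big)^{-1},\qquad
\rho(\xi)=\sup_{a,\;x\ge\xi,\;\kt}\;\frac{\xi}{x}\,
\frac{|\siv_a(x,\kt)|}{2f_a(x,\kt)}\le1\,.
\ee
Our main result is the following. {\it If (P) holds and $P_T^2\ge3k_0^2/2$, then}
\be
|\delta(\xi,P_T)|\le\rho(\xi)\,\frac{k_0}{\sqrt\pi}\,. \label{b1}
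\ee
{\it If (M) also holds and $P_T^2\ge6k_0^2$, then}
\be
|A_N(\xi,P_T)|\le\rho(\xi)\,\frac{k_0}{\sqrt\pi}\;\frac{c\,n}{P_T}\,. \label{b2}
\ee
{\it In neither inequality can $1/\sqrt\pi$ be replaced by a smaller constant.}
For $k_0^2=0.25$~GeV$^2$, Eq.~(\ref{b2}) applies above $P_T=1.23$~GeV, and
$c<1.05$ above 2~GeV.

The proof rests on a comparison between Gaussians of different widths. At fixed
$a$ and $x$, and for $r\ge0$, let
\be
F_r(P_T)=\int d^2\bk\;e^{-(1+r)\kt^2/k_0^2}\;w(|\bP-\zeta\bk|)\,.
\ee
Under the conditions of Eqs.~(\ref{b1}) and (\ref{b2}), respectively, we claim that
\be
0\le F_r\le\frac{F_0}{\sqrt{1+r}}\,,\qquad\qquad
0\le-F_r'\le\frac{c\,(-F_0')}{\sqrt{1+r}}\,. \label{lemma}
\ee
Put $p=P_T/(\zeta k_0)\ge P_T/k_0$, $R=q/(\zeta k_0)$ and $\tau=2pR$. Let
$\tilde I_\nu(\tau)=e^{-\tau}I_\nu(\tau)$, with $I_\nu$ the modified Bessel
functions. Integration over the azimuth of $\bm q$ gives
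\begin{align}
F_r&=2\pi k_0^2\int_0^\infty\! R\,w\,dR\;e^{-(1+r)(p-R)^2}\,
\tilde I_0\big((1+r)\tau\big)\,,\\
-\frac{\partial F_r}{\partial p}&=2\pi k_0^2\int_0^\infty\! R\,(-dw)\;
e^{-(1+r)(p-R)^2}\,\tilde I_1\big((1+r)\tau\big)\,.
\end{align}
In the second line the derivative of the convolution has been moved onto $w$.
The measures $w\,dR$ and $-dw$ are non-negative by (P) and (M). It is therefore
enough to bound, for every $R$, the ratios
\be
L_\nu=e^{-r(p-R)^2}\,\frac{\tilde I_\nu\big((1+r)\tau\big)}{\tilde I_\nu(\tau)}\,.
\ee
There are four cases.
\begin{itemize}
\item $\nu=0$, $\tau\ge1$. The logarithmic derivative of
$\sqrt\tau\,\tilde I_0$ is $U-V$, with $U=I_1/I_0$ and $V=1-1/(2\tau)$. The
power series give $U<\tau/2$, so $U(1)<V(1)$. Since $U'=1-U/\tau-U^2$, at any
point where $U=V$ one has $U'=1/(4\tau^2)<V'$. Thus $U$ cannot reach $V$ from
below, and $\sqrt\tau\,\tilde I_0$ decreases for $\tau\ge1$. Hence
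$L_0\le(1+r)^{-1/2}$.
\item $\nu=0$, $\tau<1$. Here $(p-R)^2\ge p^2-\tau\ge1/2$, and $\tilde I_0$ is
decreasing. Hence $L_0\le e^{-r/2}\le(1+r)^{-1/2}$.
\item $\nu=1$, $R\ge p/2$. Poisson's integral reads
$\tilde I_1(\tau)=(\tau/\pi)\int_{-1}^1d\omega\sqrt{1-\omega^2}\,e^{-\tau(1-\omega)}$.
With $v=\tau(1-\omega)$ it becomes
\be
\sqrt{2\pi\tau}\;\tilde I_1(\tau)=\frac{2}{\sqrt\pi}\int_0^{2\tau}\!dv\,
\sqrt v\,e^{-v}\sqrt{1-\frac{v}{2\tau}}\;.
\ee
The last square root, continued by zero beyond $v=2\tau$, lies between
$1-v/(2\tau)$ and 1. The right-hand side therefore lies between $1-3/(4\tau)$
and 1. As $\tau\ge p^2$, we get $L_1\le c\,(1+r)^{-1/2}$.
\item $\nu=1$, $R<p/2$. Here $(p-R)^2\ge3/2$, and Poisson's integral shows that
$\tilde I_1/\tau$ decreases. Hence $L_1\le(1+r)\,e^{-3r/2}\le(1+r)^{-1/2}$.
\end{itemize}
This establishes Eq.~(\ref{lemma}).

Now let $\Phi_a^{\max}$ be the potential of the saturated function
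$\siv_a=2f_a$. Craig's representation of the error function~\cite{Craig} writes
it as a superposition of narrower Gaussians,
\be
\Phi_a^{\max}=\frac{f_a(x)}{\pi k_0^2}\int_{\kt}^\infty\! dk\,e^{-k^2/k_0^2}
=\frac{f_a(x)}{\pi k_0^2}\;\frac{k_0}{\sqrt\pi}\int_0^{\pi/2}\!d\theta\;
e^{-\kt^2/(k_0^2\sin^2\theta)}\,. \label{craig}
\ee
Each term has $(1+r)^{-1/2}=\sin\theta$, whose integral is 1. Since
$\zeta|\Phi_a|\le\rho\,\Phi_a^{\max}$, the first inequality (\ref{lemma}) gives
$|G|\le\rho\,k_0\,\sigma/\sqrt\pi$, which is Eq.~(\ref{b1}).

For Eq.~(\ref{b2}), the sign property (\ref{sign}) lets us replace $\siv_a$ by
its bound $2\rho f_a/\zeta$. Eq.~(\ref{der}) and the second inequality
(\ref{lemma}) then give
\be
|A_N|\,\sigma\le-\rho\,\frac{\partial}{\partial P_T}\sum_a\int\! dx\,d^2\bk\,
\Phi_a^{\max}\,w_a\le\rho\,\frac{k_0}{\sqrt\pi}\;c\,
\Big(\!-\frac{\partial\sigma}{\partial P_T}\Big)\,.
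\ee

To prove optimality, take $\siv_a=2f_a$ and a kernel concentrated near $x=\xi$.
For Eq.~(\ref{b2}) choose $w\propto\Theta(P_0-q)$ and let $P_T=P_0\to\infty$.
The allowed region tends to the half plane $k_X>0$. Up to a common factor,
$A_N\sigma\to1/\pi$ and $-\partial\sigma/\partial P_T\to1/(\sqrt\pi k_0)$, whose
ratio is $k_0/\sqrt\pi$. For Eq.~(\ref{b1}) concentrate $w$ on the circle
$q=P_0$, which tends to the line $k_X=0$. On this line
$\int dk_Y\Phi_a^{\max}/\int dk_Yf_a=k_0/\sqrt\pi$. This completes the proof.

Each $a$ and $x$ was treated separately. The bounds therefore also hold for
widths that depend on flavour and $x$, with $k_0$ the largest of them. They
extend to positive sums of Gaussians, by sharing the Sivers function among the
terms in proportion to their size.

\subsubsection{Results for fitted Sivers functions and the role of TMD evolution}

The fits of Refs.~\cite{Scan,Rew21,Rew24} use
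$\siv_a\propto\kt\,e^{-\kt^2/k_S^2}$, where positivity requires $k_S<k_0$. For
this shape a stronger result holds. Let $\kappa_+\ge0$ and $\kappa_-\le0$ bound
$(\xi/x)\,\kappa_a(x)$ from above and below, for all $a$ and all $x\ge\xi$.
{\it Under the conditions of Eqs.~(\ref{b1}) and (\ref{b2}), respectively,}
\be
\frac{k_0}{k_S}\,\kappa_-\le\delta\le\frac{k_0}{k_S}\,\kappa_+\,,\qquad\qquad
\frac{k_0}{k_S}\,\kappa_-\,\frac{c\,n}{P_T}\le A_N\le
\frac{k_0}{k_S}\,\kappa_+\,\frac{c\,n}{P_T}\,. \label{b3}
\ee
In fact $\Phi_a=\kappa_af_a(x)\,e^{-\kt^2/k_S^2}/(\pi k_S^2)$. One inserts this
in Eq.~(\ref{der}), drops the terms of the unwanted sign and applies
Eq.~(\ref{lemma}) with $1+r=k_0^2/k_S^2$.

In the notation of Ref.~\cite{Scan},
\be
k_S^2=\frac{k_0^2M^2}{k_0^2+M^2}\,,\qquad
\kappa_q(x)={\cal N}_q^S(x)\,\frac{\sqrt{2e}\;k_S^4}{2Mk_0^2}
\ee
for valence quarks. The set selected there has $k_0^2=0.25$~GeV$^2$,
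$M^2=0.44$~GeV$^2$, ${\cal N}_u^S=0.35$ and $-1\le{\cal N}_d^S\le0$. Then
$k_0/k_S=1.25$ and $\kappa_q=0.179\,{\cal N}_q^S$~GeV. For any hadron and any
energy,
\be
-0.224~{\rm GeV}\le\frac{A_N\,P_T}{c\,n}\le0.079~{\rm GeV}\,. \label{num}
\ee
Truncation at first order in $\kt$ would give the same inequalities without the
factor $c\,k_0/k_S$. All the higher powers of $\kt$ together widen the allowed
range by about a quarter.

We now allow the TMDs to evolve from a scale $Q_0$ through a spin independent
convolution,
\be
\hat f_{a'}^{\uparrow,\downarrow}(x',\bk';Q)=\sum_a\int_{x'}^1\! dx\int\! d^2\bk\;
E_{a'a}\Big(x',x;\Big|\bk'-\frac{x'}{x}\bk\Big|\Big)\,
\hat f_a^{\uparrow,\downarrow}(x,\bk;Q_0)\,, \label{evo}
\ee
with an integrable kernel. {\it If $E\ge0$, the bounds on $\delta$ hold with
the parameters of the input scale. If $E$ is also non-increasing in its last
argument, so do the bounds on $A_N$.}

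To prove this, set $\bm l=\bk'-(x'/x)\bk$. Then Eq.~(\ref{gpm}) keeps its form
in terms of the input TMDs, with the kernel
\be
\tilde w_a(x,\xi;q)=\sum_{a'}\int\! dx'\,d^2\bm l\;E_{a'a}(x',x;l)\;
w_{a'}\big(x',\xi;|\bm q-(\xi/x')\,\bm l|\big)\,.
\ee
This kernel obeys (P). A non-increasing radial function is a positive
superposition of discs, and the overlap of two discs does not grow with their
separation. Hence it also obeys (M).

Collins--Soper evolution acts on both terms of Eq.~(\ref{siv}) through the same
convolution at fixed $x$~\cite{ACQR}. Its Gaussian approximation~\cite{ABM12}
satisfies both conditions. For other implementations they have to be checked on
the Fourier transform of the Sudakov factor. Whenever they hold, the
enhancement from broadening suggested in Ref.~\cite{Scan} cannot take $A_N$
outside Eq.~(\ref{num}), however large the evolved width becomes.

\subsubsection{Consequences for the RHIC data}

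The upper bounds (\ref{b2}) and (\ref{b3}) have the form
$A_N\le\Lambda\,c\,n/P_T$. A plateau $A_N\ge A_0>0$ thus requires
$-\partial\ln\sigma/\partial P_T\ge A_0/(c\Lambda)$, so the spectrum must fall
at least exponentially over the plateau. For a power-like spectrum the plateau
must end by
\be
P_T=c\,n\,\Lambda/A_0\,.
\ee
As an illustration take $n=6$ and the parameters of Eq.~(\ref{num}). An
asymmetry of 8\% then cannot extend beyond about 6~GeV, nor one of 2\% beyond
about 24~GeV. The few per cent seen up to 7~GeV at $\sqrt s=500$~GeV, discussed
in Ref.~\cite{Scan}, are not excluded.

Eq.~(\ref{b2}) can also be read as a lower bound on the Sivers function where
SIDIS does not constrain it. For $0.55<x_F<0.75$ and $\sqrt s=200$~GeV, STAR
finds $A_N=0.081\pm0.016$ for $\pi^0$ and $0.210\pm0.056$ for $\eta$
mesons~\cite{STAR12}. At the mean pseudorapidity 3.68, and neglecting the
spread around it, $P_T\ge2.78$~GeV. Suppose that the Sivers effect alone is
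responsible and that $k_0^2=0.25$~GeV$^2$. Then
\be
\sup_{a,\;x\ge0.55,\;\kt}\frac{|\siv_a|}{2f_a}\;\ge\;
(0.13\pm0.03)\,\frac6n\quad(\pi^0)\,,\qquad(0.34\pm0.09)\,\frac6n\quad(\eta)\,,
\ee
where $n$ is the largest exponent in the bin. This necessary condition involves
no parameterisation of the Sivers function, and large-$x$ SIDIS data can test it.

\subsection{The sum rule in twist-3 QCD and the CGI-GPM}

We now work at LO, at fixed scale and at leading power. The collinear cross
section is
\be
\sigma_0=\sum_{a,b,c}\int\! d\mu\;H^U\,\frac{f_a(x)}{x}\,,\qquad
d\mu=\frac{\alpha_s^2}{s}\,\frac{dz}{z^2}\,\frac{dx_b}{x_b}\,
\frac{D_{h/c}(z)\,f_b(x_b)}{x_bs+t/z}\,,\qquad
x=\frac{-x_bu}{zx_bs+t}\,, \label{s0}
\ee
where $zx_bs+t>0$ and distributions vanish for $x\ge1$. Averages with this
integrand as weight are denoted by $\langle\cdots\rangle$.

Let $K_a(x)=\kappa_a(x)f_a(x)$, taken to be continuous, piecewise smooth and
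zero at $x=1$. The Qiu--Sterman function is $T_{a,F}(x,x)=2K_a(x)$~\cite{BMP}.
The quark SGP contribution~\cite{KQVY06}, in the form given by Eqs.~(35), (43)
and (44) of Ref.~\cite{GK}, reads in our notation
\be
[A_N\sigma_0]_{\rm SGP}=\sum_{a,b,c}\int\! d\mu\;\frac{2P_T}{-z\hat u}\,
\frac{K_a-xK_a'}{x}\,
\Big[H^I+\Big(1+\frac{\hat u}{\hat t}\Big)H^F\Big]\,. \label{sgp}
\ee
The hard parts $H^I$ and $H^F$ describe initial and final state interactions,
and depend only on $y=-\hat u/\hat s$.

{\it This too is a total derivative, but at fixed $t$ rather than fixed $u$:}
\be
[A_N\sigma_0]_{\rm SGP}=-\frac{\partial}{\partial P_T}\bigg|_t
\big[\sigma_0\,\langle z\,C\,\kappa\rangle\big]\,,\qquad
C(y)=\frac{\yb\,H^I+H^F}{H^U}\,. \label{sum3}
\ee
At fixed $t$, $z$ and $x_b$, both $d\mu$ and $\yb=-t/(zx_bs)$ are constant,
while $x\propto P_T^2$. Therefore
$2(K_a-xK_a')/x=-P_T\,\partial(K_a/x)/\partial P_T$. In addition
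$P_T/(-z\hat u)=z\yb/P_T$ and $1+\hat u/\hat t=1/\yb$. Substitution gives
Eq.~(\ref{sum3}), with no boundary term because $K_a(1)=0$. This is the
hadronic counterpart of the partonic formula of Ref.~\cite{KT}.

The displacement (\ref{sum}), integrated along $t={\rm const}$, thus equals
$\langle zC\kappa\rangle$. The poorly known derivative of the Qiu--Sterman
function has dropped out. The hard parts of Ref.~\cite{GK} give, for the gluon
exchange channels and $N_c=3$,
\be
C_{qq'\to qq'}=-\frac{1+2\yb}{8}\,,\qquad
C_{q\bar q'\to q\bar q'}=-\frac{1+7\yb}{8}\,,\qquad
C_{qg\to qg}=\frac{9\yb\,(\yb^2-9y^2)+\yb^2-18y}{16\,(4\yb^2+9y)}\,.
\ee
All three are negative for $y\ge1/4$, and $y\ge\xi$. For $\xi\ge1/4$ these
channels give a displacement opposite in sign to any nodeless $\kappa$,
whatever its slope. Other channels, such as $qg\to gq$, can have $C>0$.

In the GPM the term of first order in $\kt$ follows from Eq.~(\ref{der}) with
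$\Phi_a\to K_a\,\delta^2(\bk)$:
\be
[A_N\sigma_0]_{\rm (CGI\mbox{-})GPM}=-\frac{\partial}{\partial P_T}\bigg|_u
\big[\sigma_0\,\langle z\,y\,\kappa\,H/H^U\rangle\big]\,. \label{sumg}
\ee
Here $H=H^U$ for the GPM and $H=H^I+H^F$ for the CGI-GPM. The comparison with
Eq.~(\ref{sum3}) explains the mismatch found in Ref.~\cite{GK}. The parton
models give the transverse momentum to parton $a$, which leaves $\hat u$
unchanged. In QCD it goes to parton $b$ or $c$, which leaves $\hat t/\hat s$
unchanged. Inserting the twist-3 colour factors does not repair this.

The size of the mismatch can be bounded. Eqs.~(44) and (46) of Ref.~\cite{GK}
split the first order term into two parts. Part (a) is Eq.~(\ref{sgp}) with the
square bracket replaced by $H$. Part (b), the extra term, has $K_a\,yH'(y)$ in
place of $(K_a-xK_a')H$. {\it In each channel they can be written as}
\be
{\rm (a)}=\int\! d\nu\,(2+\lambda-B)\,,\qquad{\rm (b)}=\int\! d\nu\,B\,,\qquad
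B=\frac{\yb H'(y)}{H(y)}\,,\qquad
\lambda=-\frac{d\ln[x_bf_b(x_b)]}{d\ln x_b}\,, \label{ab}
\ee
{\it with the common measure}
\be
d\nu=\frac{2\alpha_s^2\,\xi}{P_T^5}\;z^2D_{h/c}(z)\,dz\;y\yb\,dy\;
K_a(x)\,H(y)\,x_bf_b(x_b)\,.
\ee
For the proof use the variables $z$ and $y$, with $x=\xi/(zy)$ and
$x_b=P_T^2/(z\xi s\yb)$. Then
$d\mu/x=\alpha_s^2\,\xi P_T^{-4}\,zD_{h/c}\,dz\;\yb\,dy\;x_bf_b$, which gives
(b) at once. In (a) one has $K_a-xK_a'=d(yK_a)/dy$, and
\be
\int\! dy\;\yb^2H\,x_bf_b\,\frac{d(yK_a)}{dy}
=\int\! dy\;y\yb\,K_aH\,x_bf_b\,(2+\lambda-B)\,.
\ee
The boundary terms vanish because $K_a(1)=f_b(1)=0$. As a check, the sum
${\rm (a)}+{\rm (b)}=\int d\nu\,(2+\lambda)$ is what one obtains by
differentiating the kernel (\ref{lo}) in Eq.~(\ref{sumg}).

In the three gluon exchange channels $H\propto g(y)\,(1+y^2)/\yb^2$, so that
\be
B=2+\frac{2y\yb}{1+y^2}+\frac{\yb\,g'}{g}\,.
\ee
For $qq'$ and $q\bar q'$ scattering $g=1$ in both models. For $qg\to qg$ in the
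CGI-GPM, $g=81y+18-10\yb^2/y$, which is positive and increasing for $y\ge1/4$.
For $qg\to qg$ in the GPM, $g=1+4\yb^2/(9y)$, and $B\ge2$ is equivalent to
$6y^4+y^3+4y^2\ge2$, which holds for $y\ge0.56$.

Hence $B\ge2$ in all three channels, for $\xi\ge1/4$ in the CGI-GPM and for
$\xi\ge0.56$ in the GPM. If $K_a$ has no node at $x\ge\xi$, then $d\nu$ has a
fixed sign. Let $\bar\lambda$ be the mean of $\lambda$ with this weight; it
exceeds $-2$ when $f_b/x_b$ decreases. We conclude that
\be
\frac{\rm (b)}{{\rm (a)}+{\rm (b)}}\ge\frac{2}{2+\bar\lambda}\,. \label{frac}
\ee
Notice that $4+2\bar\lambda$ is the $P_T$ exponent, at fixed scale, of the
weighted spectrum in Eq.~(\ref{sumg}). The extra term is the larger one
whenever this exponent is below 8. It supplies at least two thirds of the
result for an exponent of 6, and at least 80\% for an exponent of 5. This is
contrary to the expectation of Ref.~\cite{GK}, and it arises because the
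derivative in (b) acts on the pole $1/\hat t^{\,2}$.

Eq.~(\ref{sum3}) also shows how to build a parton model with the correct limit.
Define
\be
d\sigma^{\uparrow,\downarrow}=\sum_{a,b,c}\int\! d\mu\;H^U\!
\int_{z|C|\kt<P_T/2}\!\!d^2\bk\;
\frac{\hat f_a^{\uparrow,\downarrow}(x_k,\bk)}{x_k}\,,\qquad
x_k=x\,\frac{|\bP-z\,C\,\bk|^2}{P_T^2}\,, \label{model}
\ee
with the SIDIS Sivers functions for quarks and antiquarks, and $C=0$ when $a$
is a gluon. At zeroth order in $\kt/P_T$ this is Eq.~(\ref{s0}). At first order
$x_k=x\,(1-2zCk_X/P_T)$, and the spin dependent part of the $\bk$ integral is
$\pm(2zC/P_T)(K_a-xK_a')/x$. This reproduces Eq.~(\ref{sgp}) exactly, including
the factor $1+\hat u/\hat t$ and with no term (b).

The integrand of Eq.~(\ref{model}) is non-negative, so $|A_N|\le1$ everywhere.
The truncated twist-3 formula does not guarantee this at large
$x_F$~\cite{Ratcliffe}. The higher powers of $\kt$ in Eq.~(\ref{model}) are a
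model, and we do not claim that they are those of QCD.

\subsection{SSAs in jet and direct photon production}

Jets and direct photons are covered by setting $D_{h/c}(z)=\delta(1-z)$ and
using the appropriate hard parts and couplings. The sign property and the
bounds (\ref{b1}), (\ref{b2}) and (\ref{b3}) are unchanged, since they do not
depend on the particle observed.

For photons $H^F=0$, so (a) is the whole SGP term and (b) is the whole
difference between it and the CGI-GPM at leading power. In the Compton channel
$qg\to\gamma q$ one has $H=-\frac98H^U\propto\yb+1/\yb$~\cite{GK}. Thus
$B=(1-\yb^2)/(1+\yb^2)\le1$.

If the gluon density is non-increasing, then $\lambda\ge-1$ and
$2+\lambda-B\ge0$. Eq.~(\ref{ab}) then shows that the twist-3 Compton term is
opposite in sign to a nodeless $\kappa$ at every $\xi$ and $P_T$. For
$\xi\ge1/2$ one also has $B\ge3/5$, and flavour by flavour
\be
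\frac{1+\bar\lambda}{2+\bar\lambda}\le
\frac{A_N^{\rm SGP}}{A_N^{\rm CGI\mbox{-}GPM}}\le
\frac{7/5+\bar\lambda}{2+\bar\lambda}\,.
\ee
For $\bar\lambda=1/2$, for instance, the CGI-GPM exceeds the twist-3 result by
a factor between 1.3 and 1.7, with identical Sivers functions.

\section{Conclusions}

The reach of the Sivers effect in $\pup p\to h\,X$ processes has been assessed
so far by sampling parameterisations~\cite{Scan,Rew21,Rew24}. We have shown
that in the GPM, written in the invariant form (\ref{gpm}), it can be bounded
exactly. The spin dependent cross section is a total derivative in $P_T$, and
every nodeless Sivers function contributes with its own sign. For a Gaussian
unpolarised TMD, $A_N$ obeys the optimal bound (\ref{b2}), which involves only
the intrinsic width, the size of the Sivers function at $x\ge\xi$ and the slope
of the unpolarised spectrum. Higher order corrections and broadening cannot
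evade it, as long as the kernels remain positive and decreasing.

The data considered here do not violate the bound, so a Sivers origin of $A_N$
within the GPM is not excluded. It now comes with two quantitative conditions:
a minimum size of the Sivers function at large $x$, and a maximum $P_T$ for any
plateau. Both could be tested by measuring $A_N$ and the cross section in the
same $x_F$ bins. The Collins and twist-3 fragmentation contributions lie
outside our analysis.

Our results do not prove TMD factorisation for these processes. They show,
rather, that the GPM and the CGI-GPM differ from the twist-3 SGP term by an
amount of order one, even when the colour factors are the same. Constraints on
the Sivers function drawn from $A_N$ in these models inherit that difference.
It would be useful to repeat such analyses with Eq.~(\ref{model}), or with the
sum rule (\ref{sum3}).

\end{document}
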